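# Disorder shifts the semi-Dirac transition at fourth order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the disorder-driven Lifshitz and Chern transitions of the anisotropic Haldane model with independent on-site potentials, uniform in $[-W,W]$. For this disorder the self-consistent Born approximation does not renormalize the hopping. We prove that the transitions nevertheless move into the single-node insulator, and that a crossed diagram of order $W^4$ moves them. Without the Haldane term, the Lifshitz point shifts by $W^4\ln(t/W)/(9\sqrt3\pi t^3)$, at an energy resolution $O(W^4/t^3)$. With a small Haldane term, we prove that disorder turns the single-node trivial insulator into an Anderson-localized Chern insulator, and we locate the phase boundary to vanishing relative error.

## I. Introduction

The two Dirac nodes of a honeycomb lattice merge when one hopping amplitude $t_1$ reaches twice the other two, $t_1=2t$ [1]. The dispersion there is semi-Dirac: linear in one direction and parabolic in the other. A Haldane hopping $t_2$ [2] turns this Lifshitz transition into one between a Chern insulator and a trivial insulator.

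Sriluckshmy, Saha and Moessner [3] found that disorder can drive both transitions from the single-node side. Their evidence was the self-consistent Born approximation (SCBA) and finite lattice simulations, and they attributed the effect to an off-diagonal self-energy of order $W^2$. Carpentier, Fedorenko and Orignac [4] had obtained a shift of this order in the continuum, and found that disorder smears the Lifshitz transition.

A Born self-energy also underlies the usual theory of topological Anderson insulators [5]. Bal and Dang, and recently Bal [6], justified that theory for continuum models by homogenization, without addressing localization. Reference [7] treats localization and delocalization in disordered Chern insulators that are already topological when clean.

The Born mechanism is absent from the lattice model of Ref. [3]. The Born equation used there describes a potential that is equal on both sites of a cell. For independent site potentials the Born self-energy is site-diagonal, and the shift formula of Ref. [4] also gives zero. Here we show that the transition lies at

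$$
t_c=2t+\frac{W^4}{18\sqrt3\,\pi\,t^3}\left[\ln\frac1{\max\{t_2/t,\;W^2/t^2\}}+O(1)\right].\tag{1}
$$

We prove this for weak disorder, uniformly down to $t_2=0$, through the averaged Green's function, the density of states and the Chern number.

The power counting is that of a three-dimensional band edge. There, Elgart [8] proved localization up to a distance $W^{4-\epsilon}$ from the Born-shifted edge, and a logarithmic fourth-order counterterm is known in the continuum [9]. Following Black, Drogin and Hernández [10], we apply Gaussian concentration and the noncommutative Khintchine inequality to the resolvent. To resolve Eq. (1), we carry the self-consistent equation to fourth order without losing any logarithm.

## II. Model and phases

Set $t=1$, take the Haldane flux $\pi/2$ and $0\le t_2\le1$, and move the merging point to $k=0$. With $k_\pm=(k_1\pm k_2)/2$, the clean Hamiltonian $H_0(t_1)$ has the symbol

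$$
\begin{pmatrix}h_z&D\\ \bar D&-h_z\end{pmatrix},\qquad D=t_1-e^{ik_1}-e^{ik_2},\qquad h_z=-4t_2\sin k_-(\cos k_++\cos k_-).
$$

Its bands are $\pm|h|$, where $|h|^2=|D|^2+h_z^2$.

For $t_1>2$, $D$ has no zero and the Chern number is $0$. For $0<t_1<2$, $D$ has two zeros of opposite vorticity. If $t_2>0$, then $h_z$ has opposite signs at these zeros and the Chern number is $\pm1$.

The disordered Hamiltonian is
$$H=H_0(t_1)+\lambda V,\qquad \lambda=W/\sqrt3,$$
where the site potentials $v_x$ are independent and uniform on $[-\sqrt3,\sqrt3]$. We write $v_x=\varphi(\gamma_x)$ with standard Gaussians $\gamma_x$. We use only that $\varphi$ is odd, that $\varphi,\varphi',\varphi''$ are bounded, and that $v_x$ has unit variance and a bounded density. The results hold for every such law.

A star denotes the clean critical model, $t_1=2$. On $[-\pi,\pi]^2$, uniformly in $t_2$,

$$
\operatorname{Re}D_*=\tfrac12\left(|1-e^{ik_1}|^2+|1-e^{ik_2}|^2\right),\qquad |h_*(k)|\asymp|k_+|+k_-^2+t_2|k_-|.\tag{2}
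$$

For an energy $s>0$ define

$$
n(s)=s^{3/2}\min\{1,s^{1/2}/t_2\}^{1/10},\qquad b_q(s)=\frac{n(s)^{1-1/q}}s,\qquad g(s)=\lambda b_2(s).
$$

By Eq. (2), the set $|h_*|\le s$ has area at most $Cn(s)$. The number $g$ is the effective coupling at energy $s$. Our resolution will be

$$
w=\lambda^4\min\{1,\lambda^2/t_2\}^{1/5},\qquad \lambda^{22/5}\le w\le\lambda^4 .
$$

For $\rho\ge1$ we have $\rho^{3/2}\le n(\rho s)/n(s)\le\rho^{31/20}$, and $g(w)\le1$. Therefore

$$
\int\frac{d^2k}{(|h_*|+s)^\alpha}\le C_\alpha\frac{n(s)}{s^\alpha}\quad\left(\alpha>\tfrac{31}{20}\right),\qquad g(s)^2\le\left(\frac ws\right)^{9/20}\quad(s\ge w).\tag{3}
$$

The renormalized critical hopping is defined by

$$
t_c=2+\lambda^4\sum_{r\in\mathbb Z^2}K(r)^3,\qquad K(r)=\int\frac{d^2k}{(2\pi)^2}\,\frac{e^{-ik\cdot r}D_*(k)}{|h_*(k)|^2+\lambda^8}.\tag{4}
$$

Put
$$\delta=t_c-t_1,\qquad H_{\rm eff}=H_0(2-\delta).$$
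Thus $\delta>0$ is the two-node side of $H_{\rm eff}$. Constants $C,c>0$ do not depend on $\lambda$, $t_1$ or $t_2$.

## III. Self-energy beyond the Born approximation

Let $G_*(s)=(H_*-is)^{-1}$. The crossed diagram is the translation-invariant kernel

$$
(T_s)_{xz}=(G_*)_{xz}^2\,(G_*)_{zx}.
$$

**Proposition 1.** Equation (1) holds for the $t_c$ of Eq. (4). Moreover, for $w\le\eta\le1$,

$$
\left\|\lambda^4\hat T_\eta(k)-(t_c-2)\sigma_x\right\|\le C\,(w/\eta)^{9/10}\,(|h_*(k)|+\eta).\tag{5}
$$

*Proof.* We use one estimate repeatedly. Suppose three scalar symbols satisfy

$$
|f_1|\le\frac{Cs^{1/2}}{(|h_*|+s)^{3/2}},\qquad |f_2|,|f_3|\le\frac C{|h_*|+s}.\tag{6}
$$

By Eq. (3) and Hausdorff–Young, the kernel $\check f_1$ has $\ell^4$ norm at most $Cb_4(s)$. The other two kernels have $\ell^{8/3}$ norm at most $Cb_{8/3}(s)$. Hölder's inequality gives

$$
\lambda^4\sum_r|\check f_1\check f_2\check f_3|\le Cu(s),\qquad u(s)=\lambda^4\frac{n(s)^2}{s^3}=\lambda^4\min\{1,s^{1/2}/t_2\}^{1/5}.\tag{7}
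$$

Each of the following three operations therefore changes $\lambda^4\hat T_s$ by at most $Cu(s)$.

*Changing $s$ by a factor of at most two.* By the resolvent identity, the change in $\hat G_*$ obeys the bound on $f_1$.

*Replacing $k$ by $0$ when $|h_*(k)|\le s$.* We have

$$
D_*(p+k)-D_*(p)=-ik_+(e^{ip_1}+e^{ip_2})-ik_-(e^{ip_1}-e^{ip_2})+O(|k|^2).
$$

By Eq. (2), $|k_+|+|k|^2+t_2|k|\le Cs$ and $|e^{ip_1}-e^{ip_2}|^2\le4|h_*(p)|$. Hence
$$\|\hat H_*(p+k)-\hat H_*(p)\|\le Cs^{1/2}(|h_*(p)|+s)^{1/2}.$$
It follows that $|h_*(p+k)|+s\asymp|h_*(p)|+s$, and that $\hat G_*(p+k)-\hat G_*(p)$ obeys the bound on $f_1$.

*Dropping the diagonal entries of $\hat T_s(0)$.* The diagonal entries of $\hat G_*$ are $(\pm h_z+is)/(|h_*|^2+s^2)$. The part containing $h_z$ has an odd kernel, whose cube sums to zero. Every other term contains the factor $s/(|h_*|^2+s^2)$, which obeys the bound on $f_1$.

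The two off-diagonal kernels of $G_*$ are real and are transposes of each other. So both off-diagonal entries of $\lambda^4\hat T_{\lambda^4}(0)$ equal $t_c-2$.

Set $\eta'=\eta+|h_*(k)|$. Pass in dyadic steps from $\hat T_\eta(k)$ to $\hat T_{\eta'}(k)$, then to $\hat T_{\eta'}(0)$, and then to $\hat T_{\lambda^4}(0)$. For $s\ge w$ we have $u(s)\le w(s/\lambda^4)^{1/10}$. The errors thus sum to at most $Cw(\eta'/w)^{1/10}$, which proves Eq. (5).

To evaluate $t_c$, raise $s$ from $\lambda^4$ to $s_1=\max\{t_2^2,\lambda^4\}$. By Eq. (7), this costs $O(\lambda^4)$. Since $h_z^2\le Cs_1|D_*|$ and $\operatorname{Re}D_*\ge0$,

$$
\left|\frac{D_*}{|h_*|^2+s_1^2}-\frac1{\bar D_*+s_1}\right|\le\frac{Cs_1}{(|h_*|+s_1)^2}.
$$

This replacement costs another $O(\lambda^4)$. Now expand
$$(\bar D_*+s_1)^{-1}=\sum_{l\ge0}(2+s_1)^{-l-1}(e^{-ik_1}+e^{-ik_2})^l.$$
The cubes of its Fourier coefficients sum to

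$$
\sum_{l\ge0}(2+s_1)^{-3l-3}\sum_j\binom lj^3=\frac{\ln(1/s_1)}{4\sqrt3\,\pi}+O(1),
$$

because Stirling's formula gives $8^{-l}\sum_j\binom lj^3=2/(\sqrt3\pi l)+O(l^{-2})$. Substituting $\lambda^4=W^4/9$ yields Eq. (1). ∎

For fixed $t_2>0$, Eq. (7) also allows us to remove the regulator in Eq. (4). This gives $t_c=2+\kappa(t_2)\lambda^4+O(\lambda^{22/5})$, where $\kappa$ is the unregulated sum. It is positive for small $t_2$.

## IV. Disorder-averaged Green's function

Write $G(\eta)=(H-i\eta)^{-1}$ and $\bar G=\mathbb EG$.

**Theorem 1.** For every $A\ge1$ there are $M,C,\lambda_0$ with the following property. If $\lambda\le\lambda_0$, $Mw\le\eta<1$ and $|\delta|\le A\eta$, then

$$
\bar G(\eta)=(H_{\rm eff}-i\eta)^{-1}(1+R(\eta)),\qquad \|R(\eta)\|\le C(w/\eta)^{9/20}.\tag{8}
$$

Here $R$ is a Fourier multiplier, so the estimate holds at every momentum.

From now on constants may depend on $A$, but not on $M$. We write $|\cdot|_q$ for the lattice $\ell^q$ norm. We write $\|\cdot\|_p$ for the $L^p$ norm over disorder, maximized over the two sublattices. Define

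$$
Y_x(s)=|G(s)e_x|_2=|G(s)^*e_x|_2 .
$$

By the spectral theorem, $Y_x(s)$ decreases in $s$ and $sY_x(s)$ increases.

### A. Probabilistic tools

Let $\gamma'$ be an independent copy of $\gamma$. A superscript $u$ denotes evaluation at $\gamma^u=u\gamma+\sqrt{1-u^2}\,\gamma'$. We use the Gaussian covariance identity and the Maurey–Pisier inequality [11], the latter valid in any Banach space:

$$
\operatorname{Cov}(F,F')=\int_0^1du\sum_z\mathbb E[(\partial_zF)^u\,\partial_zF'],\tag{9}
$$
$$
\mathbb E\|F-\mathbb EF\|^p\le(\pi/2)^p\,\mathbb E\Big\|\sum_z\gamma'_z\,\partial_zF\Big\|^p.\tag{10}
$$

Both extend to countably many variables by martingale convergence. The derivative of the resolvent is $\partial_zG=-\lambda\varphi'(\gamma_z)Ge_ze_z^*G$.

Call a random kernel *covariant* if translating the disorder translates the kernel. For a nonnegative covariant kernel, the expected row sums and the expected column sums have the same total over a cell. This *mass transport* identity has two consequences.

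First, let $B$ be covariant with $|Be_x|_2,|B^*e_x|_2\le Y_x$. Then, for $a\ge0$ and $r\ge1$,

$$
\Big\|\sum_x|B_{xz}|^2Y_x^a\Big\|_r\le3\|Y\|_{(2+a)r}^{2+a}.\tag{11}
$$

Indeed, by Jensen's inequality the $r$th power of the sum is at most $\sum_x|B_{xz}|^2(Y_z^\nu+Y_x^\nu)$, with $\nu=2r-2+ar$. Mass transport bounds its expectation by $3\|Y\|_{\nu+2}^{\nu+2}$.

Second, for a covariant kernel $X$,

$$
\|\mathbb E[XG(\eta)]\|\le\frac{\sqrt2}\eta\,\|S\|_2,\qquad S_z=\sum_x|X_{xz}|.\tag{12}
$$

To see this, note that $|X^*f|_2^2\le\sum_x|f_x|^2\sum_z|X_{xz}|S_z$ by Cauchy–Schwarz. By mass transport, the expectation is at most $2\|S\|_2^2|f|_2^2$. Finally, $\|G\|\le1/\eta$.

Apply Eq. (10) in $\ell^2$, followed by the Gaussian moment bound in Hilbert space and Eq. (11) with $a=2$. For $p\ge2$ this gives

$$
\big\||(G-\bar G)e_x|_2\big\|_p\le C\sqrt p\,\lambda\,\|Y\|_{2p}^2 .\tag{13}
$$

The doubling of $p$ in Eq. (13) can be offset by moving to a higher energy, where the coupling is weaker.

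**Lemma 1.** Suppose $|\bar G(s)e_x|_2\le Bb_2(s)$ for all $x$ and all $s\ge s_0$, where $B\ge1$. Then

$$
\|Y(s)\|_p\le2Bb_2(s)\qquad\text{for } s\ge s_0,\quad 2\le p\le c/(Bg(s))^2 .
$$

*Proof.* For $s\ge1$ we have $Y\le1/s\le b_2(s)$. We descend from $8s$ to $s$. Since $g(8s)^2\le g(s)^2/2$, the exponent $2p$ is allowed at energy $8s$. Hence
$$\|Y(s)\|_{2p}\le8\|Y(8s)\|_{2p}\le16Bb_2(s).$$
Equation (13) now gives
$$\|Y(s)\|_p\le Bb_2(s)\,[1+256\,C\sqrt p\,Bg(s)].$$
This is at most $2Bb_2(s)$ if $c$ is small. ∎

### B. Proof of Theorem 1

Define $R$ by the equality in Eq. (8). We descend in energy by factors of two, with the induction hypothesis

$$
\|R(s)\|\le(w/s)^{9/40}\qquad\text{for }2\eta\le s\le2 .\tag{14}
$$

For $s\in[1,2]$ this bound holds, because $\|R(s)\|\le C\lambda$ and $w^{9/40}\ge\lambda^{99/100}$. It suffices to derive Eq. (8) at $\eta$ from Eq. (14). For large $M$, Eq. (8) then extends the hypothesis down to $\eta$.

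**Step 1: moments.** Set $\eta_j=2^j\eta$ for $0\le j\le J$, where $\eta_J\in[1,2)$.

Since $|\delta|\le A\eta$, we have $|h_{\rm eff}|+s\asymp|h_*|+s$ for $s\ge\eta$. Equations (3) and (14) therefore verify the hypothesis of Lemma 1 with $s_0=2\eta$. Using also $Y(\eta)\le2Y(2\eta)$, we obtain for large $M$

$$
\|Y(\eta_j)\|_{28}\le Cb_2(\eta_j),\qquad 0\le j\le J .
$$

We also have

$$
\big\||(G-G_*)(\eta_j)e_z|_2\big\|_{14}\le C\,2^{-9j/40}\,b_2(\eta_j).\tag{15}
$$

For $j=0$ this is the triangle inequality. For $j\ge1$, compare $G$ successively with $\bar G$, $(H_{\rm eff}-i\eta_j)^{-1}$ and $G_*$. Relative to $b_2(\eta_j)$, the three errors are of order $g(\eta_j)$, $(w/\eta_j)^{9/40}$ and $|\delta|/\eta_j$. Each is $O(2^{-9j/40})$.

**Step 2: spatial norms.** Decompose $G(\eta)=\sum_{j\le J}\Delta_j$, where $\Delta_J=G(\eta_J)$ and, for $j<J$,

$$
\Delta_j=G(\eta_j)-G(\eta_{j+1})=-i\eta_jG(\eta_j)G(\eta_{j+1}).
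$$

With $Y=Y(\eta_j)$, the rows and columns of $\Delta_j$ have $\ell^2$ norm at most $Y$, and $|(\Delta_j)_{xz}|\le\eta_jY_xY_z$. Thus, for $2\le q\le14$,

$$
|\Delta_je_z|_q^q\le(\eta_jY_z)^{q-2}\sum_x|(\Delta_j)_{xz}|^2\,Y_x^{q-2}.
$$

Hölder's inequality and Eq. (11) give

$$
\big\||\Delta_je_z|_q\big\|_{14}\le C\eta_j^{1-2/q}\|Y\|_{28}^{2-2/q}\le Cb_q(\eta_j).\tag{16}
$$

The final bound is immediate for $j=J$. It also holds for the corresponding pieces $\Delta_j^{(*)}$ of $G_*$.

For $q=14/5$ the sum over $j$ is geometric, because $\frac{31}{20}\cdot\frac9{14}<1$.

For $\Delta_j-\Delta_j^{(*)}$, interpolate between Eq. (15) and Eq. (16) with $q=14$. This gives the bound $C2^{-9j/80}b_{7/2}(\eta_j)$ in $\ell^{7/2}$. It is summable, because $b_{7/2}(\eta_j)\le2^{3j/28}b_{7/2}(\eta)$ and $\frac3{28}<\frac9{80}$.

Hence, with all quantities now evaluated at $\eta$,

$$
\big\||Ge_z|_{14/5}\big\|_{14}+|G_*e_z|_{14/5}\le Cb_{14/5},\qquad \big\||(G-G_*)e_z|_{7/2}\big\|_{14}\le Cb_{7/2}.\tag{17}
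$$

The same bounds hold for rows. Since $n\le\eta\le1$, we have

$$
\lambda^4b_{14/5}^2\,b_{7/2}=g^4\eta,\qquad \lambda^5b_{14/5}^4\le g^5\eta .\tag{18}
$$

**Step 3: the equation for $\bar G$.** Equation (9) gives
$$\mathbb E[v_xG_{xy}]=-\lambda\,\mathbb E[\tau(\gamma_x)G_{xx}G_{xy}],\qquad \tau(\gamma)=\varphi'(\gamma)\int_0^1du\,\mathbb E'\varphi'(\gamma^u),$$
where $\mathbb E'$ averages over $\gamma'$. The function $\tau$ is even, $\tau$ and $\tau'$ are bounded, and $\mathbb E\tau=1$. With $F_x=\tau(\gamma_x)G_{xx}$ we get

$$
[(H_0-i\eta)\bar G]_{xy}-\lambda^2(\mathbb EF_x)\,\bar G_{xy}-\lambda^2\operatorname{Cov}(F_x,G_{xy})=\delta_{xy}.\tag{19}
$$

The second term is the Born term. Complex conjugation followed by conjugation with $\sigma_z$ sends $H(v)$ to $-H(-v)$. So $\operatorname{Re}G_{xx}$ is odd in $v$, and $\operatorname{Re}\mathbb EF_x=0$. Since $\operatorname{Im}G_{xx}=\eta Y_x^2$,
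$$\lambda^2|\mathbb EF_x|\le Cg^2\eta .$$
By the same argument, $|\bar G_{xx}|$ and $|(G_*)_{xx}|$ are at most $Cn/\eta$.

Apply Eq. (9) again. With $a^u_{xz}=\tau(\gamma_x^u)\varphi'(\gamma_z^u)\varphi'(\gamma_z)$, the covariance term becomes

$$
\lambda^4\!\int_0^1\!du\sum_z\mathbb E\big[a^u_{xz}G^u_{xz}G^u_{zx}G_{xz}\,G_{zy}\big]-\lambda^3\!\int_0^1\!du\,\mathbb E\big[\tau'(\gamma_x^u)\varphi'(\gamma_x)G^u_{xx}G_{xx}\,G_{xy}\big].\tag{20}
$$

We reduce this expression to $\lambda^4(T_\eta\bar G)_{xy}$ in four moves. Each error has the form $\mathbb E[XG]$, and we bound the norm $\|S\|_2$ that appears in Eq. (12).

1. *Drop the second term.* Equations (10) and (17) give $\|G_{xx}\|_4\le C(n/\eta+\lambda b_{14/5}^2)$. Thus $\|S\|_2\le C\lambda^3\|G_{xx}\|_4^2\le Cg^2\eta$.

2. *Replace $G^u_{xz}G^u_{zx}G_{xz}$ by $T_{xz}$.* Replace one factor at a time, and apply Hölder's inequality in $x$ with exponents $(14/5,14/5,7/2)$. Equations (17) and (18) give $\|S\|_2\le Cg^4\eta$.

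3. *Replace $a_{xz}=\int_0^1 du\,\mathbb E'a^u_{xz}$ by its mean.* This is a function of $\gamma_x$ and $\gamma_z$ with bounded gradient. By Eq. (9), $\operatorname{Cov}(a_{xz},G_{zy})$ is a sum over $z'\in\{x,z\}$ of terms $\lambda\mathbb E[O(1)\,G_{zz'}G_{z'y}]$. The row and column sums of $|T|$ are at most $Cb_{14/5}^3$, and $|G_{zz'}|\le|Ge_{z'}|_{14/5}$. Hence $\|S\|_2\le Cg^5\eta$.

4. *Replace $\mathbb Ea_{xz}$ by $1$.* This is exact for $z\ne x$. For $z=x$ the error is $O(\lambda^4|(G_*)_{xx}|^3)=O(g^2\eta)$.

Equations (12) and (19) now give, in operator norm,

$$
(H_0-i\eta-\lambda^4T_\eta)\,\bar G=1+O(g^2).\tag{21}
$$

**Step 4: closing the induction.** We have $H_{\rm eff}=H_0-(t_c-2)\sigma_x$. Also, the symbol of $\bar G$ is bounded by $C(1+\|R\|)/(|h_*|+\eta)$. Combining Eqs. (5) and (21) gives

$$
\|R\|\le Cg^2+C(w/\eta)^{9/10}(1+\|R\|).
$$

For large $M$, this and Eq. (3) prove Eq. (8). ∎

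Lemma 1 now applies at $\eta$ itself. It gives $\|Y(\eta)\|_p\le Cb_2(\eta)$ for $2\le p\le c/g(\eta)^2$.

## V. Density of states and the Lifshitz transition

Let $N(E)$ and $N_{\rm eff}(E)$ be the numbers of states per cell in $[-E,E]$ for $H$ and $H_{\rm eff}$.

**Theorem 2.** Assume the hypotheses of Theorem 1, and let $C(w/\eta)^{9/40}\le\epsilon\le1/2$. Then

$$
N_{\rm eff}((1-\epsilon)\eta)-\mathcal E\le N(\eta)\le N_{\rm eff}((1+\epsilon)\eta)+\mathcal E,\qquad \mathcal E=Cn(\eta)\,e^{-c\epsilon^2/g(\eta)^2}.
$$

*Proof.* Let $\chi$ project onto a box of $|\Lambda|$ cells. The noncommutative Khintchine inequality [12] states that, for $p\ge2$,

$$
\mathbb E\operatorname{tr}\Big|\sum_z\gamma'_zA_z\Big|^p\le(C\sqrt p)^p\max\Big\{\operatorname{tr}\Big(\sum_zA_zA_z^*\Big)^{p/2},\ \operatorname{tr}\Big(\sum_zA_z^*A_z\Big)^{p/2}\Big\}.
$$

Take $A_z=\chi(\partial_zG)\chi$. Let $\mathcal Y=\operatorname{diag}(\lambda Y_z)$ and $U=\eta G^*\chi$. Then $U$ is a contraction, and
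$$\sum_zA_zA_z^*\le C\eta^{-2}\,U^*\mathcal Y^2U .$$
Jensen's inequality in an eigenbasis of the right-hand side gives $\operatorname{tr}(U^*\mathcal Y^2U)^{p/2}\le\operatorname{tr}U^*\mathcal Y^pU$. By mass transport, the expectation of the last trace is at most $2|\Lambda|\eta^2\lambda^p\|Y\|_{p+2}^{p+2}$. The other sum is treated identically. Equation (10) therefore gives

$$
\mathbb E\operatorname{tr}|\chi(G-\bar G)\chi|^p\le C|\Lambda|\,n(\eta)\,(C\sqrt p\,g/\eta)^p,\qquad 2\le p\le c/g^2 .\tag{22}
$$

Fix a small $c'$ and choose $p$ to be a small multiple of $\epsilon^2/g^2$. By Markov's inequality, the mean number of singular values of $\chi(G-\bar G)\chi$ above $c'\epsilon/\eta$ is at most $|\Lambda|\mathcal E$.

An energy $E$ gives $G$ the singular value $(E^2+\eta^2)^{-1/2}$. So $N(\eta)$ counts the singular values of $G$ that are at least $1/(\sqrt2\eta)$. By Theorem 1, the singular values of $\bar G$ agree with those of $(H_{\rm eff}-i\eta)^{-1}$ up to factors $1\pm\|R\|$.

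Now apply Weyl's inequality to $\chi G\chi=\chi\bar G\chi+\chi(G-\bar G)\chi$, and let the box grow. The kernels decay exponentially, so the singular-value distributions per cell converge to those in infinite volume. This proves both bounds. ∎

For $t_2=0$ we have $w=\lambda^4$ and $g^2=\lambda^2/\eta^{1/2}$. Take $\eta=|\delta|/2$ and $\epsilon=1/2$. For $C\lambda^4\le|\delta|\le c$, Theorem 2 gives

$$
\begin{aligned}
N(|\delta|/2)&\le C|\delta|^{3/2}\,e^{-c|\delta|^{1/2}/\lambda^2}&&\text{if }t_1>t_c,\\
N(|\delta|/2)&\ge c\,|\delta|^{3/2}&&\text{if }t_1<t_c .
\end{aligned}
$$

In the first case $H_{\rm eff}$ has a gap $|\delta|$. In the second it has two Dirac cones, whose nodes Theorem 1 resolves in the averaged Green's function.

The Lifshitz crossover is therefore confined to $|t_1-t_c|=O(W^4)$, while its position has moved by

$$
t_c-2=\frac{W^4}{9\sqrt3\,\pi}\ln\frac1W+O(W^4).
$$

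The shift exceeds the width by a divergent factor as $W\to0$.

## VI. Localization and the real-space Chern number

We now allow a staggered potential $m\sigma_z$ and a Fermi energy $E$.

**Theorem 3.** There are $c,\lambda_0>0$ with the following property. Suppose that $\lambda\le\lambda_0$ and

$$
w\ln^3(1/\lambda)\le|\delta|\le c,\qquad \delta\le t_2^2,\qquad |E|+|m|\le c|\delta| .
$$

Then there are $C',\mu>0$, depending on the parameters, such that

$$
\sup_{\zeta\ne0}\ \mathbb E\left|(H+m\sigma_z-E-i\zeta)^{-1}_{xy}\right|^{1/5}\le C'e^{-\mu|x-y|}.\tag{23}
$$

The Chern number of the Fermi projection is almost surely $0$ if $t_1>t_c$. If $t_1<t_c$, it is $\pm1$, with the sign of the clean two-node phase.

Equation (23) implies spectral and dynamical localization in this energy range [13].

*Proof.* **Gap of $H_{\rm eff}$.** If $\delta<0$, then $|h_{\rm eff}|\ge|\delta|$. If $\delta>0$, either $|\operatorname{Re}D_*-\delta|\ge\delta/2$ or $|k|\asymp\delta^{1/2}$. In the latter case,
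$$|\operatorname{Im}D|+|h_z|\ge ct_2\delta^{1/2}\ge c\delta .$$
So we can choose $\eta=c_0|\delta|$, with $c_0$ an absolute constant, such that $|h_{\rm eff}|\ge8\eta$ everywhere. Theorem 1 gives $\|\bar G\|\le1/(4\eta)$.

**A local gap.** Let $\Lambda$ consist of the cells with $|r|_\infty\le L=\lceil\lambda^{-6}\rceil$. By Eq. (3), $g^2\le C\ln^{-27/20}(1/\lambda)$. Equation (22) then shows that
$$\|\chi G\chi\|\le\frac1{2\eta},$$
except on an event whose probability is smaller than any power of $\lambda$.

Suppose this bound holds, and let $\psi$ be supported in $|r|_\infty<L$. Then $\psi=\chi G\chi(H-i\eta)\psi$, so $|H\psi|_2\ge\sqrt3\,\eta|\psi|_2$. For $|E|+|m|\le\eta/2$ and $z=E+i\zeta$, it follows that

$$
|(H+m\sigma_z-z)\psi|_2\ge\eta|\psi|_2 .\tag{24}
$$

**Decay across the box.** Let $G_\Lambda$ be the resolvent at $z$ of $H+m\sigma_z$ restricted to $\Lambda$. Take a site $y$ in the outer layer, and put
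$$f(r)=e^{-c\eta|r|_\infty}\,1_{|r|_\infty\le L-2}.$$
Apply Eq. (24) to $\psi=fG_\Lambda e_y$. Its left-hand side is then $|[H,f]G_\Lambda e_y|_2$. The interior part of the commutator contributes at most $Cc\eta|\psi|_2$, which is absorbed for small $c$. For either site $x_0$ of the central cell, we obtain

$$
|G_\Lambda(x_0,y)|\le C\eta^{-1}e^{-c\eta L}\sum_{x}|G_\Lambda(x,y)|,
$$

where $x$ ranges over the layers $L-2$ and $L-1$. Note that $\eta L\ge1/\lambda$.

The a priori bound $\mathbb E|G_\Lambda(x,y)|^s\le C_s\lambda^{-s}$ holds for $s<1$ [13]. Use it with $s=1/5$ in the last inequality. On the exceptional event, use it with $s=2/5$ together with Cauchy–Schwarz. Thus $\mathbb E|G_\Lambda(x_0,y)|^{1/5}$ is smaller than any power of $\lambda$, uniformly in $\zeta$.

**Infinite volume.** We use the finite-volume criterion of Ref. [13], Theorem 1.2, with the extension to finite-range periodic hopping in Sec. 3 of that paper. For a bounded, compactly supported density and $s<1/4$, it gives exponential decay of the $s$th moment whenever

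$$
\big(1+C_s\lambda^{-s}|\partial\Lambda|\big)^2\sum_{y\in\partial\Lambda}\mathbb E|G_\Lambda(x_0,y)|^s<c .
$$

Here we require the condition for both central sites, and $c$ absorbs the hopping amplitudes. The criterion allows extended edge states. Its left-hand side tends to zero with $\lambda$, which proves Eq. (23).

**Chern number.** Lower $\lambda$ to zero at fixed $\delta,t_2,m,E$, adjusting $t_1=t_c(\lambda)-\delta$ continuously. The hypotheses persist along this path. Below some $\lambda_1>0$, the energy $E$ lies in a true spectral gap, because $V$ is bounded. Above $\lambda_1$, the criterion gives Eq. (23) with uniform constants.

The Chern number is quantized and constant along a deformation on which such a bound holds uniformly [14]. It therefore equals that of $H_0(2-\delta)+m\sigma_z$. Since $|m|$ is smaller than the gap, this is the value given in Sec. II. ∎

**The disorder-induced Chern phase.** Suppose that
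$$\lambda^2\ln^{16}(1/\lambda)\le t_2\le c .$$
Then $w\ln^3(1/\lambda)=o(\lambda^4)$, while Eq. (1) gives $c\lambda^4\le t_c-2\le t_2^2$. For $E=m=0$, Theorem 3 covers the whole interval

$$
2<t_1\le t_c-w\ln^3(1/\lambda).
$$

Throughout this interval the clean system is a single-node trivial insulator, and the disordered system is a localized Chern insulator. Just above $t_c+w\ln^3(1/\lambda)$, the system is localized and trivial. Equation (23) cannot hold uniformly across the window between them, since the Chern number changes there. The width of this window is a vanishing fraction of the shift.

## VII. Experimental realization

Dirac point merging and the Haldane model have both been realized in optical lattices [15]. The results above give a scaling law to test with independently randomized sites. At a fixed small $t_2$, the critical disorder obeys

$$
W_c\sim\sqrt3\left[\frac{t_1-2}{\kappa(t_2)}\right]^{1/4}\qquad(t_1\downarrow2).
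$$

A Born shift of order $W^2$ would give the exponent $1/2$ instead.

## VIII. Conclusion

For independent site disorder, we have proved that the Lifshitz and Chern transitions proposed in Ref. [3] occur, and that they lie at Eq. (1). They are driven by a crossed diagram that the SCBA omits. Its logarithm comes from the parabolic direction of the semi-Dirac dispersion.

The theorems are asymptotic in weak disorder and make no claim for $W$ of order $t$. We have established the sign of the shift only for small $t_2$. We have not determined the behavior inside the critical window, nor treated correlations between the two sites of a cell.

## References

[1] G. Montambaux, F. Piéchon, J.-N. Fuchs and M. O. Goerbig, Phys. Rev. B **80**, 153412 (2009).

[2] F. D. M. Haldane, Phys. Rev. Lett. **61**, 2015 (1988).

[3] P. V. Sriluckshmy, K. Saha and R. Moessner, arXiv:1709.00254.

[4] D. Carpentier, A. A. Fedorenko and E. Orignac, arXiv:1303.4320.

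[5] J. Li, R.-L. Chu, J. K. Jain and S.-Q. Shen, Phys. Rev. Lett. **102**, 136806 (2009); C. W. Groth *et al.*, Phys. Rev. Lett. **103**, 196805 (2009).

[6] G. Bal and T. Dang, arXiv:2311.15678; G. Bal, arXiv:2610.38150.

[7] G. Panati, C. Rojas-Molina and V. Rossi, arXiv:2604.27194.

[8] A. Elgart, Duke Math. J. **146**, 331 (2009).

[9] C. Labbé, J. Funct. Anal. **277**, 3187 (2019).

[10] A. Black, R. Drogin and F. Hernández, arXiv:2506.06468.

[11] G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, Lecture Notes in Math. **1206** (Springer, 1986).

[12] F. Lust-Piquard and G. Pisier, Ark. Mat. **29**, 241 (1991); G. Pisier, *Introduction to Operator Space Theory* (Cambridge, 2003), Sec. 9.8.

[13] M. Aizenman, J. H. Schenker, R. M. Friedrich and D. Hundertmark, Commun. Math. Phys. **224**, 219 (2001).

[14] E. Prodan, B. Leung and J. Bellissard, arXiv:1305.2425.

[15] L. Tarruell *et al.*, Nature **483**, 302 (2012); G. Jotzu *et al.*, Nature **515**, 237 (2014).
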